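\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\intr}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{All Group Facets Inject}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every number $k$ of rows, every facet of a finite group
problem is the restriction of a continuous piecewise linear facet with $k+1$
slopes of the Gomory--Johnson infinite group problem on $\R^k/\Z^k$. This
answers a question of K\"oppe and Zhou [\emph{All cyclic group facets inject},
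2018], who treated $k=1$. The number of slopes is best possible. We also show
that every facet of a rational mixed-integer corner polyhedron is the
restriction of a piecewise linear facet of the infinite mixed-integer problem,
and that every minimal valid function on any proper subgroup of $\R^k/\Z^k$ is
the restriction of a facet. Finally, every continuous minimal valid function is
a uniform limit of facets with at most $k+1$ slopes that agree with it on a
prescribed finite set. The last two results need no rationality assumption.
\end{abstract}

\maketitle

\section{Introduction}

Gomory's group relaxation \cite{Gom} keeps from a simplex tableau only the
congruences that the nonbasic variables must satisfy. For $k$ rows, these form
an equation in the torus $\T^k=\R^k/\Z^k$. Fix $f\in\T^k\setminus\{0\}$ and a
set $P\subseteq\T^k$. A \emph{solution} is a function $y\colon P\to\Z_+$ of
finite support with
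\[
  \sum_{p\in P}y(p)\,p=f ,
\]
and $R_f(P)$ is the convex hull of the solutions. For finite $P$ this is a
\emph{corner polyhedron}. For $P=\T^k$ it is the \emph{$k$-row infinite group
problem} of Gomory and Johnson \cite{GJ}. The infinite problem is meant to
supply cutting planes for all corner polyhedra at once. We study whether its
facets account for all of their facets.

\subsection{Valid functions}

A function $\pi\colon P\to\R_+$ is \emph{valid} if $\sum_p\pi(p)y(p)\ge1$ for
every solution $y$. It is \emph{tight} at $y$ if equality holds. A valid $\pi$
is \emph{minimal} if no other valid function lies below it. It is a
\emph{facet} if no other valid function is tight at all solutions at which
$\pi$ is tight \cite{GJ03}. Facets are minimal, and they are \emph{extreme},
that is, extreme points of the set of valid functions. For a nonempty corner
polyhedron with rational data, they are the facet-defining inequalities with
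right-hand side~$1$.

If $G$ is a subgroup containing $f$, then $\pi\colon G\to\R_+$ is minimal for
$R_f(G)$ if and only if $\pi(0)=0$ and, for all $x,y\in G$,
\begin{align*}
  \pi(x+y)&\le\pi(x)+\pi(y) &&\text{(subadditivity)},\\
  \pi(x)+\pi(f-x)&=1 &&\text{(symmetry)};
\end{align*}
see \cite{GJ}. In particular, such a function takes values in $[0,1]$.

We identify functions on $\T^k$ with periodic functions on $\R^k$. A function
is \emph{piecewise linear} if it is continuous and its graph over each bounded
set is covered by the graphs of finitely many affine functions. It is
\emph{rational} if these can be taken with rational coefficients. Its
\emph{slopes} are its gradients on the nonempty open sets on which it is affine.

\subsection{Injections of finite group facets into the infinite group problem}

Gomory \cite[Theorem 13]{Gom} showed that if $P\cup\{f\}$ lies in a finite
group $G$, then each facet of $R_f(P)$ extends to a facet of $R_f(G)$. For one
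row, K\"oppe and Zhou replaced $G$ by the whole circle.

\begin{theorem}[{\cite[Theorem 1.3]{KZ}}]
If $P\cup\{f\}$ lies in a finite subgroup of $\T^1$, then every facet of
$R_f(P)$ is the restriction of a piecewise linear facet of $R_f(\T^1)$ with two
slopes and rational breakpoints.
\end{theorem}

They asked whether this generalizes to arbitrary finite groups and $\T^k$
\cite[Open question 1.4]{KZ}. \textbf{We show that it does.}

\begin{theorem}[Master theorem for $k$ rows]\label{thm:master}
For each $k\ge1$ there is a positive integer $c_k$ with the following property.
Let $P\cup\{f\}\subseteq\frac1q\Z^k/\Z^k$, and let $\pi$ be a facet of
$R_f(P)$, or any minimal function for $R_f(P)$. Then $\pi$ is the restriction
of a facet $\phi$ of $R_f(\T^k)$ such that:
\begin{enumerate}[\rm(i)]
\item $\phi$ is piecewise linear with $k+1$ slopes;
\item $[0,1]^k$ is a union of at most $c_kq^k$ polytopes on which $\phi$ is
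  affine;
\item if $\pi$ takes values in $\frac1D\Z$ for a positive integer $D$, then the
  vertices of these polytopes lie in $\frac1{c_kDq}\Z^k$.
\end{enumerate}
\end{theorem}

For minimal functions the order $q^k$ in (ii) is optimal
(Example~\ref{ex:pieces}). The optimal number of slopes can be determined for
each individual function on a finite group.

\begin{corollary}\label{cor:slopes}
Let $G\subset\T^k$ be a finite subgroup containing $f$, and let $\pi$ be
minimal for $R_f(G)$. Let $d$ be the least number of generators of the group
$G/\pi^{-1}(0)$. Then $\pi$ extends to a piecewise linear facet of $R_f(\T^k)$
with $d+1$ slopes, and no piecewise linear minimal extension has fewer slopes.
\end{corollary}

The closest earlier results for $k\ge2$ are the following. Basu, Conforti,
Di~Summa and Paat \cite{BCDP} proved that facets of rational corner polyhedra
are restrictions of Lipschitz continuous \emph{minimal} functions. Lebair and
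Basu \cite{LB} proved that, for rational $f$, every continuous minimal function
is a uniform limit of extreme functions with $k+1$ slopes. This extends the
one-row theorem of Basu, Hildebrand and Molinaro \cite{BHM}. These
approximations need not preserve the values on a finite group.

We note that extreme extensions with no regularity exist for a soft reason.
The minimal extensions of a facet form a nonempty closed face of the set of
minimal functions, which is compact in the product topology, so the
Krein--Milman theorem applies. This argument gives neither continuity nor the
facet property.

\subsection{Injections of mixed-integer facets}

For $P\subseteq\T^k$ and $Q\subseteq\R^k$, let $M_f(P,Q)$ be the convex hull of
the pairs of finitely supported functions $y\colon P\to\Z_+$ and
$s\colon Q\to\R_+$ with
\[
  \sum_{p\in P}y(p)\,p+\sum_{r\in Q}s(r)\,r=f\quad\text{in }\T^k ;
\]
see Johnson \cite{Joh}. A pair $(\pi,\psi)$ of nonnegative functions is valid
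if $\sum\pi(p)y(p)+\sum\psi(r)s(r)\ge1$ for all such $(y,s)$. Minimal pairs and
facets are defined as before.

\begin{theorem}[Mixed-integer master theorem]\label{thm:mixed}
Let $f$ be rational, and let $P$ and $Q$ be finite sets of rational points with
$M_f(P,Q)\neq\emptyset$. Every facet of $M_f(P,Q)$ is the restriction of a
facet $(\phi,\gamma)$ of $M_f(\T^k,\R^k)$ in which both functions are rational
and piecewise linear, and $\phi$ is a facet of $R_f(\T^k)$.
\end{theorem}

\subsection{Injections from infinite subgroups}

Finiteness and rationality can both be dropped from the pure integer master
theorem.

\begin{theorem}[Master theorem for all subgroups]\label{thm:subgroup}
Let $P\cup\{f\}$ lie in a proper subgroup $H$ of $\T^k$. Every minimal function
$\pi$ for $R_f(P)$ is the restriction of a facet $\phi$ of $R_f(\T^k)$. If
$P=H$ is closed and $\pi$ is continuous, or piecewise linear, then $\phi$ can
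be chosen to have the same property.
\end{theorem}

Hence \textbf{the facets of the group problem on any subgroup of $\T^k$ inject
into the $k$-row infinite group problem.} The theorem also covers all finite
sets of irrational columns, for which continuous extensions need not exist
(Example~\ref{ex:irrational}). With $H=\T^k\times\{0\}\subset\T^{k+1}$, it
shows that every minimal function for $k$ rows is a slice of a facet for $k+1$
rows.

\subsection{Technique: Injective approximation by medians}

All our facets are pointwise medians of three functions: a subadditive upper
bound, its mirror image under the symmetry condition, and a symmetric
background function. The first two fix the prescribed values, and the third
fills the space between them. The same device gives an approximation theorem.

\begin{theorem}[Injective approximation for $k$ rows]\label{thm:approx}
Let $f\in\T^k\setminus\{0\}$ be arbitrary, let $\pi$ be a continuous minimal
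function for $R_f(\T^k)$, let $S\subset\T^k$ be finite, and let
$\varepsilon>0$. There is a facet $\phi$ of $R_f(\T^k)$ such that:
\begin{enumerate}[\rm(i)]
\item $\phi$ is piecewise linear with at most $k+1$ slopes;
\item $\|\phi-\pi\|_\infty\le\varepsilon$;
\item $\phi|_S=\pi|_S$.
\end{enumerate}
If $f$, $S$ and the values of $\pi$ on $S$ are rational, then $\phi$ can be
chosen rational.
\end{theorem}

This adds (iii) to the theorems of \cite{BHM,LB} and removes their assumption
that $f$ is rational. Property (iii) was obtained in \cite[Theorem 1.8]{KZ} for
$k=1$, rational $S$ and rational piecewise linear $\pi$. That theorem also
bounds the denominators of the breakpoints in terms of $\varepsilon$, which we
do not attempt here.

The construction in \cite{KZ} keeps the two slopes of $\pi$ at the origin. For
Theorem~\ref{thm:mixed} we need a multi-row version of this feature. A
\emph{polyhedral gauge} is a function $\gamma(u)=\max_{g\in\cG}g\cdot u$ on
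$\R^k$, where $\cG$ is the vertex set of a polytope with $0$ in its interior.
The slopes of $\gamma$ are the elements of $\cG$.

\begin{theorem}[Prescribed slopes]\label{thm:gauge}
Let $\gamma$ be a polyhedral gauge, let $\pi\le\gamma$ be minimal for
$R_f(\T^k)$, and let $S$ be a finite set on which $0<\pi<1$. Let $\cM$ be the
set of minimal functions that lie below $\gamma$ and agree with $\pi$ on $S$.
Suppose that $\gamma$ has $k+1$ slopes or that $\cM\neq\{\pi\}$. Then for every
$\varepsilon>0$ there is a piecewise linear facet $\phi\in\cM$ that has the
same slopes as $\gamma$, equals $\gamma$ near the origin, and satisfies
$\|\phi-\pi\|_\infty\le\varepsilon$. If $f$, $\gamma$, $S$ and the values of
$\pi$ on $S$ are rational, then $\phi$ can be chosen rational.
\end{theorem}

The conclusion can fail when neither alternative holds
(Example~\ref{ex:unique}). As a consequence of the theorem, facets are dense in
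the mixed-integer problem too.

\begin{corollary}\label{cor:dense}
For every minimal pair $(\pi,\psi)$ for $M_f(\T^k,\R^k)$ and every
$\varepsilon>0$, there is a piecewise linear facet $(\phi,\gamma)$ with
$\|\phi-\pi\|_\infty\le\varepsilon$ and
$|\gamma(u)-\psi(u)|\le\varepsilon\|u\|_2$ for all $u\in\R^k$.
\end{corollary}

Several ingredients come from earlier work. Our upper bounds are fill-in
functions in the sense of \cite{GJ,Joh}. Creating subadditivity slack by a
convex combination, and then symmetrizing a fill-in, is the strategy of
\cite{BHM,LB}. Preserving values by filling in from above where $\pi<\frac12$
and from below where $\pi>\frac12$ is the idea of \cite{KZ}. Our facet
criterion, Lemma~\ref{lem:crease}, is a variant of the $(k+1)$-slope theorem of
Basu, Hildebrand, K\"oppe and Molinaro \cite{BHKM} that allows more slopes.

\subsection{Structure of the paper}

Section~\ref{s:prelim} gives criteria for minimality and for the facet
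property. Section~\ref{s:construction} constructs the background functions and
the approximation. The theorems are proved in Section~\ref{s:proofs}. From
Section~\ref{s:construction}, the proof of Theorem~\ref{thm:master} needs only
Lemma~\ref{lem:background}. Examples follow in Section~\ref{s:examples}, and
the two corollaries are derived in Section~\ref{s:corollaries}.

\section{Preliminaries on minimal functions and facets}\label{s:prelim}

\subsection{Medians}

For a function $\theta$ on a group containing $f$, put
\[
  \theta^*(x)=1-\theta(f-x).
\]
This operation is an order-reversing involution, and $\theta$ is symmetric if
and only if $\theta^*=\theta$. It commutes with the pointwise median of three
functions. Hence $\med(\theta^*,\sigma,\theta)$ is symmetric whenever $\sigma$
is.

\begin{lemma}\label{lem:median}
Let $G$ be a subgroup containing $f$, and let $U,\sigma\colon G\to\R_+$ be
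subadditive. Suppose that $U(0)=0$, $U(f)\ge1$, $\sigma$ is symmetric, and
\begin{equation}\label{eq:compatible}
  \sigma(x+y)\le U(x)+\sigma(y)\qquad\text{for all }x,y\in G.
\end{equation}
Then $\phi=\med(U^*,\sigma,U)$ is minimal for $R_f(G)$, and $U^*\le\phi\le U$.
\end{lemma}

\begin{proof}
From $U(x)+U(f-x)\ge U(f)\ge1$ we get $U^*\le U$. Thus
$\phi=\max\{U^*,\min\{\sigma,U\}\}$ lies between $U^*$ and $U$, is nonnegative,
and vanishes at $0$. Since $\phi$ is symmetric, its subadditivity is equivalent
to
\[
  \phi(x)+\phi(y)+\phi(z)\ge1\qquad\text{whenever }x+y+z=f.
\]
At each point, $\phi\ge\sigma$ or $\phi=U$. Up to a permutation of $x,y,z$,
there are three cases.

If $\phi\ge\sigma$ at all three points, then the sum is at least
$\sigma(x+y)+\sigma(z)=1$. If $\phi=U$ at $x$ and $\phi\ge\sigma$ at $y$ and
$z$, then the same bound follows from \eqref{eq:compatible}. If $\phi=U$ at $x$
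and $y$, then the sum is at least $U(x+y)+U^*(z)=1$.
\end{proof}

The constant $\sigma=\frac12$ is always admissible. This gives an explicit form
of a well-known extension property.

\begin{lemma}\label{lem:extend}
Let $P\cup\{f\}$ lie in a subgroup $G$. Every minimal function $\pi$ for
$R_f(P)$ extends to a minimal function for $R_f(G)$. If $\pi$ takes values in
$\frac1D\Z$, then the extension can be chosen with values in $\frac1{2D}\Z$.
\end{lemma}

\begin{proof}
Let $V(x)$ be the smaller of $1$ and the infimum of $\sum\pi(p)y(p)$ over all
finitely supported $y\colon P\to\Z_+$ with $\sum y(p)p=x$. Then $V$ is
subadditive, $V(0)=0$ and $V(f)=1$. So $\med(V^*,\frac12,V)$ is minimal. Its
restriction to $P$ is valid and lies below $\pi$, hence equals $\pi$. The claim
about the values is clear from the formula.
\end{proof}

\subsection{Rigid functions}

Let $E(\phi)=\{(x,y):\phi(x)+\phi(y)=\phi(x+y)\}$. We call a minimal function
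$\phi$ for $R_f(\T^k)$ \emph{rigid} if it is the only minimal function $\phi'$
with $E(\phi)\subseteq E(\phi')$. The Facet Theorem of Gomory and Johnson
\cite{GJ03} (see \cite{BHKM} for general $k$) states that \emph{every rigid
function is a facet}. All facets of $R_f(\T^k)$ that we construct will be shown
to be rigid.

By a \emph{projection} we mean a surjective homomorphism $A\colon\T^k\to\T^d$
given by an integer matrix of rank $d$. The matrix is also denoted by $A$.
Part (b) of the next lemma is the analogue of Gomory's homomorphism theorem
\cite[Theorem 19]{Gom}.

\begin{lemma}\label{lem:quotient}
\begin{enumerate}[\rm(a)]
\item Every continuous minimal function $\pi$ for $R_f(\T^k)$ has the form
  $\check\pi\circ A$, where $A\colon\T^k\to\T^d$ is a projection,
  $1\le d\le k$, and $\check\pi$ is a continuous minimal function for
  $R_{Af}(\T^d)$ with $0<\check\pi<1$ outside $\{0,Af\}$.
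\item If $A$ is a projection and $\check\phi$ is rigid for $R_{Af}(\T^d)$, then
  $\check\phi\circ A$ is rigid for $R_f(\T^k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A subadditive function that vanishes on a subgroup is constant on its cosets.

(a) The set $K=\pi^{-1}(0)$ is a closed subsemigroup of a compact group, hence
a subgroup, and $f\notin K$. So $\T^k/K$ is a torus of positive dimension. Let
$A$ be the quotient map. The induced function $\check\pi$ is minimal and
vanishes only at $0$. By symmetry, it equals $1$ only at $Af$.

(b) The function $\check\phi\circ A$ is minimal. Let $\phi'$ be minimal with
$E(\check\phi\circ A)\subseteq E(\phi')$. On $\ker A$ the function $\phi'$ is
additive and bounded, hence zero. So $\phi'=\check\phi'\circ A$, where
$\check\phi'$ is minimal and $E(\check\phi)\subseteq E(\check\phi')$. Thus
$\check\phi'=\check\phi$.
\end{proof}

\subsection{Functions with given slopes}

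Let $\gamma$ be a polyhedral gauge with slope set $\cG$. The full-dimensional
cones $C_g=\{u:\gamma(u)=g\cdot u\}$, $g\in\cG$, cover $\R^k$. A
\emph{$\gamma$-function} is a periodic piecewise linear function whose covering
affine functions can be taken with gradients in $\cG$. This class is closed
under $*$, under translations, and under finite minima and maxima, hence under
medians.

On a cube, a piecewise linear function is affine on each of the \emph{cells}
cut out by the hyperplanes on which two of its covering functions agree.
Following a $\gamma$-function $\sigma$ along a segment gives
\begin{equation}\label{eq:lipschitz}
  \sigma(x+u)\le\sigma(x)+\Gamma(u),\qquad\text{where}\quad
  \Gamma(u)=\min_{z\in\Z^k}\gamma(u+z).
\end{equation}
The function $\Gamma$ is a subadditive $\gamma$-function. It is positive
outside $\Z^k$ and equals $\gamma$ near the origin.

For distinct $g,h\in\cG$, a function has a \emph{$(g,h)$-crease} at $x_0$ if,
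near $x_0$, it is the maximum or the minimum of two affine functions that have
gradients $g$ and $h$ and agree at $x_0$.

\begin{lemma}\label{lem:crease}
Let $\phi$ be a minimal $\gamma$-function that equals $\gamma$ near the origin.
\begin{enumerate}[\rm(a)]
\item If $\phi'$ is minimal and $E(\phi)\subseteq E(\phi')$, then there is a
  sublinear function $\gamma'\ge\phi'$ that is linear on each $C_g$ and equals
  $\phi'$ near the origin.
\item If $\phi$ has a $(g,h)$-crease for all distinct $g,h\in\cG$, then $\phi$
  is rigid. This condition always holds when $|\cG|=k+1$.
\end{enumerate}
\end{lemma}

The proof starts with the compatibility argument of \cite{BHKM}. It ends with
the triangle argument familiar from the study of indecomposable polytopes
\cite{She}.

\begin{proof}
(a) Let $\phi=\gamma$ on a ball $B$ around $0$. For $u\in B$, the function
$t\mapsto\phi'(tu)$ is additive and nonnegative on $[0,1]$, hence linear. So
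$\phi'$ agrees on $B$ with a positively homogeneous function $\gamma'$. By
scaling into $B$ we see that $\gamma'$ is subadditive, and additive on each
$C_g$. Therefore $\gamma'(u)=g'\cdot u$ on $C_g$ for some vector $g'$. For any
$u$ and large $n$, we have $\phi'(u)\le n\phi'(u/n)=\gamma'(u)$.

(b) Let $\phi'$ and the vectors $g'$ be as in (a). The function $\phi'$ is
continuous, because it is subadditive and lies below $\gamma'$.

Suppose that $\phi$ is affine with gradient $g$ near a point $x$. Fix a short
vector $v\in\intr C_g$. For all $u$ near $v$ we have $(x-v,u)\in E(\phi)$, and
so $\phi'(x-v+u)=\phi'(x-v)+g'\cdot u$. Thus $\phi'$ is affine with gradient
$g'$ near $x$.

At a $(g,h)$-crease, $\phi'$ therefore has gradients $g'$ and $h'$ on the two
sides of a hyperplane with normal $g-h$. Continuity gives
$g'-h'=t_{gh}(g-h)$ for some real $t_{gh}$. Three distinct vertices $g,h,l$ of
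a polytope are affinely independent, and
\[
  t_{gh}(g-h)+t_{hl}(h-l)=g'-l'=t_{gl}(g-h)+t_{gl}(h-l).
\]
Hence $t_{gh}=t_{hl}=t_{gl}$. So all these numbers have a common value $t$, and
there is a vector $c$ with $g'=tg+c$ for all $g\in\cG$.

The continuous function $\phi'(x)-t\phi(x)-c\cdot x$ is constant on each cell
and vanishes at $0$, so it vanishes identically. Boundedness gives $c=0$, and
evaluation at $f$ gives $t=1$.

If $|\cG|=k+1$, then $\cG$ is the vertex set of a simplex, and any two of its
elements span a face. So $\gamma$ itself has all creases arbitrarily close to
the origin.
\end{proof}

\begin{lemma}\label{lem:pair}
Let $\phi$ be minimal for $R_f(\T^k)$, and let $\gamma\ge\phi$ be any sublinear
function. Then $(\phi,\gamma)$ is valid for $M_f(\T^k,\R^k)$. If moreover
$\phi$ is a facet and $\phi=\gamma$ near the origin, then $(\phi,\gamma)$ is a
facet.
\end{lemma}

\begin{proof}
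Validity follows from $s(r)\gamma(r)\ge\phi(s(r)r)$ and the subadditivity of
$\phi$. Let $(\phi',\psi')$ be valid and tight wherever $(\phi,\gamma)$ is.
The solutions with $s=0$ give $\phi'=\phi$. For $r\in\R^k$ and small $t>0$, the
pair $(\phi,\gamma)$ is tight at the solution $s(r)=t$, $y(f-tr)=1$. Hence
$t\psi'(r)=1-\phi(f-tr)=t\gamma(r)$.
\end{proof}

\section{Construction of the approximation}\label{s:construction}

Fix a polyhedral gauge $\gamma$ with slope set $\cG$. We first show that
symmetric $\gamma$-functions exist.

\begin{lemma}\label{lem:background}
For every $f\in\T^k$, including $f=0$, there is a $\gamma$-function $\rho$ with
$\rho^*=\rho$. It can be chosen rational if $f$ and $\gamma$ are rational.
\end{lemma}

\begin{proof}
The set $T=\{t\in\T^k:2t=f\}$ is finite. Fix $g\in\cG$, and take a continuous
function $\rho_0$ on $\T^k$ such that
\[
  \rho_0(t+u)=\tfrac12+g\cdot u
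\]
for all $t\in T$ and all $u$ in a small open ball $B$ around $0$. Replacing
$\rho_0$ by $\frac12(\rho_0+\rho_0^*)$ keeps this property and makes $\rho_0$
symmetric.

For $p\in\T^k$, define the $\gamma$-function
\[
  B_p(x)=\tfrac12-\tfrac12\Gamma(f-2p)+\Gamma(x-p).
\]
Subadditivity of $\Gamma$ gives $B_p(x)+B_p(f-x)\ge1$, that is,
$B_p^*\le B_p$. The set
\[
  O_p=\bigl\{x:\rho_0(x)\notin[B_p^*(x),B_p(x)]\bigr\}
\]
is open and invariant under $x\mapsto f-x$.

Let $x\notin T$ and $\rho_0(x)\ge\frac12$. Then $B_x(x)<\frac12$, so
$x\in O_p$ for all rational $p$ close to $x$. If $\rho_0(x)<\frac12$, the same
argument applies to $f-x$. By compactness, $\T^k$ is covered by $T+B$ and
finitely many sets $O_{p_1},\dots,O_{p_n}$ with rational $p_j$. Put
\[
  \rho_j=\med(B_{p_j}^*,\rho_{j-1},B_{p_j})\quad(j=1,\dots,n),
  \qquad \rho=\rho_n .
\]
Then $\rho$ is continuous and symmetric.

Fix a point $x$. If some step changes the value at $x$, then $\rho(x)$ equals
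$B_{p_j}(x)$ or $B_{p_j}^*(x)$, where $j$ is the last such step. Otherwise $x$
lies in no $O_{p_j}$. In that case $x\in T+B$ and $\rho(x)=\rho_0(x)$. So the
graph of $\rho$ over a bounded set is covered by finitely many affine functions
with gradients in $\cG$. These are rational if $f$ and $\gamma$ are.
\end{proof}

Next we move $\rho$ close to a given function and insert creases.

\begin{lemma}\label{lem:fill}
Let $\eta>0$, and let $\theta$ be a continuous symmetric function on $\T^k$
with $\theta(x+u)-\theta(x)\le\gamma(u)+\eta$ for all $x,u$.
\begin{enumerate}[\rm(a)]
\item There is a symmetric $\gamma$-function $\sigma$ with
  $\|\sigma-\theta\|_\infty\le\eta$.
\item Suppose that $\theta(x+u)-\theta(x)\le\kappa\gamma(u)$ for some
  $\kappa\in(0,1)$ and all $x,u$. Let $O=f-O$ be a nonempty open set. Then
  $\sigma$ can be chosen with a $(g,h)$-crease in $O$ for all distinct
  $g,h\in\cG$.
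\end{enumerate}
In both parts, $\sigma$ can be chosen rational if $f$ and $\gamma$ are
rational.
\end{lemma}

\begin{proof}
Let $\rho$ be given by Lemma~\ref{lem:background}.

(a) By uniform continuity, there is a finite set $X\subset\T^k$ of rational
points such that each $x$ has some $p\in X$ with
$\theta(p)+\Gamma(x-p)<\theta(x)+\eta/2$. Choose rational numbers
$a_p\in(\theta(p),\theta(p)+\eta/2)$, and put
\[
  F_p(x)=a_p+\Gamma(x-p),\qquad F=\min_{p\in X}F_p,\qquad
  \sigma=\med(F^*,\rho,F).
\]
The choice of $X$ gives $F<\theta+\eta$, and the hypothesis on $\theta$ gives
$F>\theta-\eta$. As $\theta$ is symmetric, $F^*$ obeys the same bounds. So does
$\sigma$, which lies between $F$ and $F^*$.

(b) On some ball in $O$, the function $\rho$ is affine with a gradient
$g\in\cG$. There it grows at rate $\gamma(u)$ in a direction
$u\in C_g\setminus\{0\}$, which $\theta$ cannot do. So $\rho\ne\theta$
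somewhere in $O$. By symmetry, $\rho>\theta$ somewhere in $O$. After decreasing
$\eta$, we may assume that the open set
$O'=\{x\in O:\rho(x)>\theta(x)+\eta\}$ is nonempty.

Carry out (a) with a set $X$ that contains distinct points $p_{gh}\in O'$, one
for each pair $\{g,h\}$. We now have
$\theta(x)\le\theta(p)+\kappa\Gamma(x-p)$. Hence, if each $a_p$ is close enough
to $\theta(p)$, then
\begin{equation}\label{eq:strict}
  \theta<F<\theta+\eta,\qquad
  F_p(p)<F_{p'}(p)\quad\text{for all distinct }p,p'\in X .
\end{equation}
For each $p=p_{gh}$, choose short rational vectors $v\in\intr C_g$ and
$w\in\intr C_h$, and replace $F_p(x)$ by
\[
  a_p+\min\bigl\{\Gamma(x-p+v)-\gamma(v),\ \Gamma(x-p+w)-\gamma(w)\bigr\}.
\]
Near $p$, this $\gamma$-function equals
$a_p+\min\{g\cdot(x-p),\,h\cdot(x-p)\}$. It converges uniformly to the old
$F_p$ as $v,w\to0$. By compactness, \eqref{eq:strict} persists when all these
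vectors are short enough. The new minimum $F$ then has a $(g,h)$-crease at
$p_{gh}$. On $O'$ we have $F^*<\theta<F<\rho$, so $\sigma=\med(F^*,\rho,F)$
equals $F$ there.
\end{proof}

Now let $\pi$ be a continuous minimal function for $R_f(\T^k)$, and let $S=f-S$
be a finite set on which $\pi>0$. For $0<\lambda<1$, define
\[
  \mu=\min\bigl(\{\tfrac12\}\cup\pi(S)\bigr),\qquad
  \eta=\frac{\lambda\mu}3,\qquad
  \theta=(1-\lambda)\pi+\frac\lambda2,
\]
and
\begin{equation}\label{eq:U}
  U(x)=\min_{y\in\Z_+^S}\Bigl\{\sum_{p\in S}\pi(p)y(p)
       +\Gamma\Bigl(x-\sum_{p\in S}y(p)\,p\Bigr)\Bigr\}.
\end{equation}
Since $\mu>0$ and $\Gamma$ is bounded, only finitely many $y$ matter. So $U$ is
a subadditive $\gamma$-function with $0\le U\le\gamma$, and $U=\gamma$ near the
origin. It is rational if $\gamma$, $S$ and $\pi|_S$ are.

\begin{proposition}\label{prop:construction}
Suppose that $\pi\le\gamma+\eta$ and $U(f)\ge1$; both conditions hold if
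$\pi\le\gamma$. Then $\theta$ satisfies the hypothesis of
Lemma~\ref{lem:fill}\,{\rm(a)}. For every symmetric $\gamma$-function $\sigma$
with $\|\sigma-\theta\|_\infty\le\eta$, the function
\[
  \phi=\med(U^*,\sigma,U)
\]
is a minimal $\gamma$-function. It satisfies $\phi\le\gamma$, with equality
near the origin, as well as $\phi|_S=\pi|_S$ and
$\|\phi-\pi\|_\infty\le\lambda$.
\end{proposition}

\begin{proof}
If $\pi\le\gamma$, then $\pi\le U$ by subadditivity, and so $U(f)\ge1$. In the
same way, $\pi\le\gamma+\eta$ gives $\pi\le U+\eta$. Subadditivity of $\pi$
also gives
\[
  \theta(x+u)-\theta(x)\le(1-\lambda)\pi(u),\qquad
  \theta(x)+\theta(u)-\theta(x+u)\ge\lambda/2 .
\]
The first inequality implies the hypothesis of Lemma~\ref{lem:fill}\,(a). Since
$3\eta\le\lambda/2$ and $\theta\ge\lambda/2$, the function $\sigma$ is
subadditive and positive. For $p\in S$,
\[
  \sigma(x+p)-\sigma(x)\le(1-\lambda)\pi(p)+2\eta\le\pi(p).
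\]
Iterating this and using \eqref{eq:lipschitz} gives \eqref{eq:compatible}. By
Lemma~\ref{lem:median}, $\phi$ is minimal and $U^*\le\phi\le U\le\gamma$.

Near the origin $U<\sigma$, so there $\phi=U=\gamma$. On $S$ we have
$U\le\pi$, and also $U^*\ge\pi$ because $S=f-S$. Thus $\phi=\pi$ on $S$.
Finally, $\|\sigma-\pi\|_\infty\le\lambda/2+\eta\le\lambda$, so
$\phi\ge\min\{\sigma,U\}\ge\pi-\lambda$. Applying $*$ gives
$\phi\le\pi+\lambda$.
\end{proof}

\section{Proofs of the theorems}\label{s:proofs}

We use the polyhedral gauge
\[
  \gamma_0(u)=\max\{u_1,\dots,u_k,\,-u_1-\dots-u_k\}.
\]
It has $k+1$ slopes, and $\gamma_0(z)\ge1$ for all $z\in\Z^k\setminus\{0\}$.

\subsection{Finite groups}

\begin{proof}[Proof of Theorem~\ref{thm:master}]
By Lemma~\ref{lem:extend}, we may assume that $P=G=\frac1q\Z^k/\Z^k$, at the
cost of replacing $D$ by $2D$. Lemma~\ref{lem:background}, applied to
$\gamma_0$ with right-hand side $0$, gives an odd rational $\gamma_0$-function
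$\tau=\rho-\frac12$. Fix a positive integer $n\ge6\|\tau\|_\infty$. Both $\tau$
and $n$ depend only on $k$. Put $\gamma=q\gamma_0$ and
\begin{equation}\label{eq:explicit}
\begin{gathered}
  U(x)=\min_{z\in\Z^k}\bigl\{\pi(z/q)+\gamma_0(qx-z)\bigr\},\qquad
  \sigma(x)=\frac12+\frac1n\tau(nqx),\\
  \phi=\med(U^*,\sigma,U).
\end{gathered}
\end{equation}
These are $\gamma$-functions, and $U$ is nonnegative and subadditive. Since
$0\le\pi\le1$ and $\gamma_0\ge1$ on $\Z^k\setminus\{0\}$, we have $U=\pi$ on
$G$ and $U=\gamma$ near the origin.

The function $\sigma$ is symmetric, because $\tau$ is odd and $qf\in\Z^k$. It
takes values in $[\frac13,\frac23]$, so it is subadditive. It is invariant
under translation by $G$. Hence \eqref{eq:lipschitz} gives
$\sigma(x+y)\le\sigma(y)+\gamma_0(qx-z)$ for every $z\in\Z^k$, which implies
\eqref{eq:compatible}.

By Lemma~\ref{lem:median}, $\phi$ is minimal. On $G$ we have $U^*=U=\pi$, so
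$\phi$ extends $\pi$. Near the origin $\phi=U=\gamma$. By
Lemma~\ref{lem:crease}\,(b), $\phi$ is rigid. This proves (i).

For (ii) and (iii), use the variable $\xi=qx$. Consider one of the $q^k$
lattice cubes $w+[0,1]^k$ that make up $[0,q]^k$. On this cube, a vector $z$
can attain the minimum in \eqref{eq:explicit} only if
$\gamma_0(\xi-z)\le1+\gamma_0(\xi-w)\le2$. The same reasoning applies to $U^*$,
and $\sigma$ is a fixed periodic function of $\xi$. So the graph of $\phi$ over
the cube is covered by a number of affine functions $g\cdot\xi+a$ that is
bounded in terms of $k$. This bounds the number of cells and proves (ii).

Here $g$ is a slope of $\gamma_0$. In the situation of (iii), we also have
$a\in\frac1{cD}\Z$ for an integer $c$ that depends only on $\tau$ and $n$. Each
vertex of a cell thus solves a nonsingular linear system with right-hand side
in $\frac1{cD}\Z^k$. The rows of its matrix are unit vectors or differences of
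slopes of $\gamma_0$. There are finitely many such integer matrices, so (iii)
follows from Cramer's rule.
\end{proof}

\subsection{Approximation}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Composition with a projection preserves piecewise linearity, rationality and
the number of slopes. By Lemma~\ref{lem:quotient}, we may therefore assume that
$\pi$ vanishes only at $0$. All minimal functions agree at $0$ and $f$, so we
may replace $S$ by $(S\cup(f-S))\setminus\{0,f\}$.

Let $\lambda=\min\{\varepsilon,\frac12\}$, which determines $\eta$. We claim
that $\gamma=N\gamma_0$ satisfies the hypotheses of
Proposition~\ref{prop:construction} for all large integers $N$. First,
$\pi\le\eta$ on some ball around the origin, and outside this ball
$\pi\le1\le N\gamma_0$. Second, only finitely many $y\in\Z_+^S$ have
$\sum\pi(p)y(p)<1$. By validity, each of them has $\sum y(p)p\ne f$. So
$\Gamma(f-\sum y(p)p)\ge1$ for all of them when $N$ is large, and then
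$U(f)\ge1$.

Take $\sigma$ from Lemma~\ref{lem:fill}\,(a). The resulting $\phi$ has
properties (i)--(iii), and it is rational when the data are. It is rigid by
Lemma~\ref{lem:crease}\,(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauge}]
Members of $\cM$ are continuous, since they are subadditive and lie below
$\gamma$. Replacing $S$ by $S\cup(f-S)$ does not change $\cM$. If $\gamma$ has
$k+1$ slopes, then Proposition~\ref{prop:construction} and
Lemma~\ref{lem:crease}\,(b) give the result.

Otherwise, take $\pi_1\in\cM\setminus\{\pi\}$. The function $U$ in \eqref{eq:U}
is the same for all members of $\cM$, and each of them lies between $U^*$ and
$U$. Replace $\pi$ by $(1-t)\pi+t\pi_1\in\cM$, where
$0<t<\min\{1,\varepsilon/2\}$. Then $U^*<\pi<U$ at some point. For sufficiently
small $\lambda\le\varepsilon/2$, the open set
\[
  O=\{x:U^*(x)+\lambda<\pi(x)<U(x)-\lambda\}
\]
is nonempty. It satisfies $O=f-O$.

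We have $\theta(x+u)-\theta(x)\le(1-\lambda)\gamma(u)$. By
Lemma~\ref{lem:fill}\,(b), we can apply Proposition~\ref{prop:construction}
with a function $\sigma$ that has all creases in $O$. Since
$\|\sigma-\pi\|_\infty\le\lambda$, we have $\phi=\sigma$ on $O$. So $\phi$ is
rigid by Lemma~\ref{lem:crease}\,(b). The remaining claims follow from the
proposition and from the rationality of $U$ and $\sigma$.
\end{proof}

\subsection{Mixed-integer problems}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
By Meyer's theorem \cite{Mey}, $M_f(P,Q)$ is a rational polyhedron. Its
recession cone is the nonnegative orthant, because the data are rational. So it
is full-dimensional, and its facets in our sense are its facet-defining
inequalities with right-hand side $1$. These have rational coefficients.

Let $(\pi,\psi)$ be a facet. If we add the vectors $\pm e_1,\dots,\pm e_k$ to
$Q$, the old polyhedron becomes the face of the new one on which the new
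variables vanish. The facet-defining inequalities of the new polyhedron
restrict to a description of the old one, so one of them restricts to
$(\pi,\psi)$. We may thus assume that $\pm e_i\in Q$ for all $i$.

For $x\in\T^k$, let $V(x)$ be the infimum of $\sum\pi(p)y(p)+\sum\psi(r)s(r)$
over all $y\in\Z_+^P$ and $s\in\R_+^Q$ with $\sum y(p)p+\sum s(r)r=x$. Then $V$
is nonnegative and subadditive, $V(f)\ge1$, and $V(u)=O(\|u\|)$. In particular,
$V$ is continuous. By Lemma~\ref{lem:median}, $\med(V^*,\frac12,V)$ is a
continuous minimal function below $V$. Write it as $\check\pi\circ A$ as in
Lemma~\ref{lem:quotient}\,(a), and put
\[
  \gamma(v)=\min\Bigl\{\sum_{r\in Q}\psi(r)s(r):
     s\in\R_+^Q,\ \sum_{r\in Q}s(r)Ar=v\Bigr\}\qquad(v\in\R^d).
\]
By linear programming duality, $\gamma$ is a maximum of finitely many rational
linear functions. We have $\gamma\ge\check\pi$, so by homogeneity $\gamma$ is
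positive away from the origin. Hence $\gamma$ is a rational polyhedral gauge.

The pair $(\check\pi\circ A,\gamma\circ A)$ is valid by Lemma~\ref{lem:pair}.
Its restriction to $(P,Q)$ lies below the facet $(\pi,\psi)$, and so equals it.
In particular, $\check\pi$ is rational on $S=AP\setminus\{0,Af\}$. Define $\cM$
as in Theorem~\ref{thm:gauge} for $\check\pi$, $\gamma$ and $S$.

It suffices to find a rigid rational $\gamma$-function $\phi\in\cM$ that equals
$\gamma$ near the origin. Indeed, $(\phi\circ A,\gamma\circ A)$ then restricts
to $(\pi,\psi)$, and it has the required properties by
Lemmas~\ref{lem:quotient}\,(b) and~\ref{lem:pair}. If $\cM\neq\{\check\pi\}$,
then the proof of Theorem~\ref{thm:gauge} provides such a $\phi$.

Suppose that $\cM=\{\check\pi\}$. Proposition~\ref{prop:construction} gives a
rational $\gamma$-function $\phi\in\cM$ that equals $\gamma$ near the origin.
To show that $\phi$ is rigid, let $\phi'$ be minimal with
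$E(\phi)\subseteq E(\phi')$, and take $\gamma'$ from
Lemma~\ref{lem:crease}\,(a).

Let $(\pi,\psi)$ be tight at $(y,s)$. For a large integer $n$, form a list
$x_1,\dots,x_m$ with $y(p)$ copies of each $Ap$ and $n$ copies of each
$s(r)Ar/n$. Then $\sum x_i=Af$ and $\sum\phi(x_i)=1=\phi(Af)$. So every pair
$(x_1+\dots+x_{i-1},x_i)$ lies in $E(\phi)$, and therefore $\sum\phi'(x_i)=1$.
This says that the valid pair $(\phi'\circ A,\gamma'\circ A)$ is tight at
$(y,s)$.

Since $(\pi,\psi)$ is a facet, it follows that $\phi'\circ A=\pi$ on $P$ and
$\gamma'\circ A=\psi$ on $Q$. Sublinearity of $\gamma'$ now gives
$\phi'\le\gamma'\le\gamma$. Hence $\phi'\in\cM$, and so $\phi'=\phi$.
\end{proof}

\subsection{Arbitrary subgroups}

We first find a coordinate transversal to the subgroup.

\begin{lemma}\label{lem:coordinate}
Let $H$ be a proper subgroup of $\T^k$. There are a group $W$, equal to $\R$ or
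to $\Z[1/\ell]$ for a prime $\ell$, a vector $v\in\R^k$, and a homomorphism
$\chi\colon\T^k\to W/\Z$ such that $\chi(H)=0$ and $\chi(wv)=w+\Z$ for all
$w\in W$. If $H$ is closed, then we can take $W=\R$ and $\chi(x)=a\cdot x+\Z$
with $a\in\Z^k$.
\end{lemma}

\begin{proof}
A proper closed subgroup is annihilated by a nontrivial character
$x\mapsto a\cdot x$. In this case take any $v$ with $a\cdot v=1$.

In general, take $v\in\R^k$ whose class is not in $H$. The group
$\{j\in\Z:jv\in H\}$ is not all of $\Z$, so it lies in $\ell\Z$ for some prime
$\ell$. Let $W=\Z[1/\ell]$. If $w=j/\ell^n$ with $n\ge1$ and $\ell\nmid j$,
then $wv\notin H$, since $jv\notin H$. So $\chi(h+wv)=w+\Z$ is a well-defined
homomorphism on $H+Wv$. It extends to $\T^k$ because $W/\Z$ is divisible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subgroup}]
\emph{A minimal extension.} By Lemma~\ref{lem:extend}, $\pi$ extends to a
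minimal function $\pi_0$ for $R_f(\T^k)$. If $P=H$ is closed and $\pi$ is
continuous, we choose $\pi_0$ as follows. The preimage of $H$ in $\R^k$ is
$L\oplus\Lambda$, where $L$ is a linear subspace and $\Lambda$ is a discrete
subgroup of $L^\perp$. Take $N>0$ with $N\|z\|_1\ge1$ for all
$z\in\Lambda\setminus\{0\}$, and put
\[
  V(x'+x'')=\min_{z\in\Lambda}\bigl\{\pi(x'+z)+N\|x''-z\|_1\bigr\}
  \qquad(x'\in L,\ x''\in L^\perp).
\]
This function is periodic, nonnegative and subadditive, and it equals $\pi$ on
$H$. By Lemma~\ref{lem:median}, $\pi_0=\med(V^*,\frac12,V)$ is a minimal
extension of $\pi$. The minimum above is locally finite. So $\pi_0$ is
continuous, and it is piecewise linear if $\pi$ is.

\smallskip
\emph{Construction of $\phi$.} Take $W$, $v$ and $\chi$ from
Lemma~\ref{lem:coordinate}, and let $K=\ker\chi\supseteq H$. Then
$\T^k=K+Wv$. Write $|t|_\T$ for the distance from $t$ to $\Z$. Define
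\[
  U(x)=\min\bigl\{\pi_0(x-wv)+8|w| : w\in W,\ w+\Z=\chi(x)\bigr\}.
\]
This function is subadditive, equals $\pi_0$ on $K$, and satisfies
$U(x)\ge8|\chi(x)|_\T$.

Choose $t_0\in W\cap[\frac18,\frac16]$. Let
$\zeta\colon\T^1\to[\frac13,\frac23]$ be piecewise linear with slopes $\pm8$,
such that
\[
  \zeta(-t)=1-\zeta(t),\qquad \zeta(t_0)=\tfrac13,\qquad \zeta(2t_0)=\tfrac23 .
\]
To obtain $\zeta$, join the values $\frac12,\frac13,\frac23,\frac12$ at the
points $0,t_0,2t_0,\frac12$ by zigzags, and reflect. This is possible because
consecutive points are at least $\frac18$ apart.

The function $\sigma=\zeta\circ\chi$ is subadditive because of its range, and
symmetric because $\chi(f)=0$. Moreover,
$\sigma(x+y)-\sigma(y)\le8|\chi(x)|_\T\le U(x)$. By Lemma~\ref{lem:median},
$\phi=\med(U^*,\sigma,U)$ is minimal. It equals $\pi_0$ on $K$, so it extends
$\pi$. If $H$ is closed, then $U(x)$ is a locally finite minimum over
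$w=a\cdot x-j$, $j\in\Z$. So $\phi$ inherits continuity and piecewise linearity
from $\pi_0$.

\smallskip
\emph{Rigidity along $v$.} For $h\in K$ and $w\in W$, put
$\phi_h(w)=\phi(h+wv)$. We have
\[
  U(h+wv)=\min_{j\in\Z}\bigl\{\pi_0(h+jv)+8|w-j|\bigr\},\qquad
  \sigma(h+wv)=\zeta(w),
\]
and $U^*(h+wv)=1-U((f-h)-wv)$ with $f-h\in K$. Hence $\phi_h$ is the
restriction to $W$ of a piecewise linear function on $\R$ with slopes $\pm8$.
Also $\phi_0(w)=8|w|$ for small $w$.

Let $\phi'$ be minimal with $E(\phi)\subseteq E(\phi')$, and define $\phi'_h$
in the same way. On each side of $0$, and near $0$, the function $\phi'_0$ is
additive and nonnegative. So it is linear there, say with slope $b^+$ on the
right and $b^-$ on the left. By subadditivity, each $\phi'_h$ is Lipschitz on
$W$, and we extend it continuously to $\R$.

If $w\in W$ lies in an open interval on which $\phi_h$ has slope $8$, then
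$(h+wv,\,uv)\in E(\phi)$ for all small $u\ge0$ in $W$. So $\phi'_h$ has slope
$b^+$ on this interval. Using $u\le0$, we see that $\phi'_h$ has slope $b^-$
where $\phi_h$ has slope $-8$.

Let $t=(b^+-b^-)/16$, so that $b^+-8t=b^-+8t$. Then $\phi'_h-t\phi_h$ is affine
on $\R$. It is bounded, hence constant. Thus $\beta=\phi'-t\phi$ satisfies
$\beta(h+wv)=\beta(h)$ for all $h\in K$ and $w\in W$.

\smallskip
\emph{Rigidity along $K$.} On the cosets $K+t_0v$ and $K+2t_0v$ we have
$U\ge1$ and $U^*\le0$. So $\phi=\sigma$ there, with values $\frac13$ and
$\frac23$ respectively. Therefore $(h+t_0v,\,h'+t_0v)\in E(\phi)$ for all
$h,h'\in K$. This gives $\beta(h)+\beta(h')=\beta(h+h')$. As $\beta$ is
bounded, it vanishes on $K$, and hence everywhere. Evaluation at $f$ gives
$t=1$. So $\phi'=\phi$, and $\phi$ is rigid.
\end{proof}

\section{Examples}\label{s:examples}

\begin{example}
For $k=1$, formula \eqref{eq:explicit} can be used with $n=2$ and the periodic
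triangle wave given by $\tau(t)=t$ on $[-\frac14,\frac14]$ and
$\tau(t)=\frac12-t$ on $[\frac14,\frac34]$. Let $q=3$, $f=\frac23$ and
$\pi(\frac13)=\frac12$. Then $\phi$ has slopes $\pm3$. It interpolates the
values $0,\frac58,\frac38,\frac58,\frac38,1,0$ at the points
$0,\frac5{24},\frac7{24},\frac9{24},\frac{11}{24},\frac23,1$.
\end{example}

\begin{example}\label{ex:pieces}
Let $G=\frac1q\Z^k/\Z^k$. Every symmetric function on $G$ with $\pi(0)=0$ and
values in $[\frac13,\frac23]$ outside $\{0,f\}$ is minimal. At least
$(q^k-2^k-2)/2$ of its values can be chosen linearly independent over $\Q$. If
an extension has $m$ affine pieces on $[0,1]^k$, then its values at rational
points span a $\Q$-vector space of dimension at most $(k+1)m$. So the order
$q^k$ in Theorem~\ref{thm:master}\,(ii) cannot be lowered.
\end{example}

\begin{example}\label{ex:unique}
Let $k=2$, $f=(\frac12,\frac12)$, $\gamma(u)=|u_1|+|u_2|$ and $S=\emptyset$.
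The function $\Gamma(x)=|x_1|_\T+|x_2|_\T$ is the average of the minimal
functions $2|x_1|_\T$ and $2|x_2|_\T$. So it is minimal and not extreme. Any
minimal function below $\gamma$ lies below $\Gamma$, and hence equals $\Gamma$.
Thus $\cM=\{\Gamma\}$ contains no facet.
\end{example}

\begin{example}\label{ex:irrational}
Let $k=1$, $f=\frac12$ and $P=\{\alpha,-\alpha,\frac12\}$ with $\alpha$
irrational. The solutions are the $y$ with $y(\alpha)=y(-\alpha)$ and
$y(\frac12)$ odd. So $\pi(\pm\alpha)=0$, $\pi(\frac12)=1$ is a facet. Every
minimal extension vanishes on the dense subgroup $\Z\alpha$, and is therefore
discontinuous.
\end{example}

\begin{example}
The function $\pi(x)=\frac12+\frac12(4|x|_\T-1)^3$ is minimal for
$R_{1/2}(\T^1)$. It is symmetric, and $x+y+z=\frac12$ implies
$|x|_\T+|y|_\T+|z|_\T\ge\frac12$. By monotonicity, subadditivity then follows
from
\[
  a^3+b^3+c^3=-1+3(1+a)(1+b)(1+c)\ge-1
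\]
for $a,b,c\ge-1$ with $a+b+c=-1$. The construction for
Theorem~\ref{thm:subgroup}, with $H=\T^1\times\{0\}$, extends $\pi$ to a
continuous facet for two rows that is piecewise polynomial and not piecewise
linear. For one row, in contrast, every continuous piecewise $C^2$ extreme
function is piecewise linear, by a theorem of Di~Summa \cite{DS}.
\end{example}

\section{Proofs of corollaries}\label{s:corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:slopes}]
The set $K=\pi^{-1}(0)$ is a subgroup of $G$, and $\pi$ is constant on its
cosets. A finite abelian group embeds in an $e$-dimensional torus if and only
if it can be generated by $e$ elements.

Embed $G/K$ in $\T^d$. Characters of $G$ extend to continuous characters of
$\T^k$. So there is a continuous homomorphism $A\colon\T^k\to\T^d$ with
$G\cap\ker A=K$. Its image is a subtorus containing a copy of $G/K$, so $A$ is
a projection. The function $\pi$ induces a minimal function on $AG$. By the
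proof of Theorem~\ref{thm:master}, this extends to a rigid piecewise linear
function $\check\phi$ on $\T^d$ with $d+1$ slopes. By
Lemma~\ref{lem:quotient}\,(b), $\check\phi\circ A$ is the required facet.

Conversely, let $\phi$ be a piecewise linear minimal extension of $\pi$. Write
$\phi=\check\phi\circ A$ with $A\colon\T^k\to\T^e$ as in
Lemma~\ref{lem:quotient}\,(a). Then $G\cap\ker A=K$, so $e\ge d$. The function
$\check\phi$ is piecewise linear and has as many slopes as $\phi$. It is
positive in a punctured neighborhood of the origin. So for every
$u\in\R^e\setminus\{0\}$, some slope $g$ has $g\cdot u>0$. This requires at
least $e+1$ slopes.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dense}]
For a minimal pair, $\pi$ is minimal for $R_f(\T^k)$, $\psi$ is sublinear, and
$\pi\le\psi$; see \cite{Joh} and \cite[Section 2]{BCDP}. So $\psi$ is the
support function of a compact convex set $C$ containing $0$. Let $B$ be the
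Euclidean unit ball, and let $\gamma$ be the support function of a polytope
between $C+\frac\varepsilon2B$ and $C+\varepsilon B$. Then $\gamma$ is a
polyhedral gauge, and $\psi(u)<\gamma(u)\le\psi(u)+\varepsilon\|u\|_2$ for
$u\ne0$.

Take $S=\emptyset$. By Proposition~\ref{prop:construction}, $\cM$ contains a
function that equals $\gamma$ near the origin, and this function differs from
$\pi$. So Theorem~\ref{thm:gauge} provides a facet $\phi$ with
$\|\phi-\pi\|_\infty\le\varepsilon$ that equals $\gamma$ near the origin. By
Lemma~\ref{lem:pair}, $(\phi,\gamma)$ is a facet.
\end{proof}

\end{document}
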